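\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,titlesec}
\titleformat{\section}{\centering\Large\scshape}{\thesection}{.6em}{}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\As}{(-\Delta|_\Omega)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\umu}{\underline{\mu}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\title{\bf A necessary and sufficient condition for very large solutions\\ of fractional Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}{\it
We characterize the nondecreasing nonlinearities $f$ for which $\LL u+f(u)=0$ has a very large solution in a bounded $C^{1,1}$ domain, where $\LL$ is the fractional Laplacian or the spectral fractional Laplacian. Such a solution exists exactly when a scalar Volterra equation has one. No growth, doubling or convexity assumption is made on $f$.

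For the fractional Laplacian, a universal bound on nonnegative solutions holds if and only if $f^{-1/(1+2s)}$ is integrable at infinity. For the spectral operator the exponent is $-1/(1+s)$. For a class of nonlinearities containing all regularly varying ones, existence is equivalent to two explicit integral conditions. In this class we also find the blow-up rate of every very large solution and, for convex $f$, prove uniqueness.}

\section*{introduction}

\paragraph{Boundary blow-up solutions.}
By the theorem of Keller \cite{K} and Osserman \cite{O}, the equation $-\Delta u+f(u)=0$ with $f$ nondecreasing has a solution tending to $+\infty$ at the boundary of a smooth bounded domain if and only if $\int^\infty F^{-1/2}<\infty$, where $F'=f$. We study the same question for the fractional Laplacian $\Ds$ with zero exterior values, and for the spectral fractional Laplacian $\As$. These operators have harmonic functions of size $\delta^{s-1}$ and $\delta^{2s-2}$ respectively, $\delta$ being the distance to the boundary. One therefore looks for \emph{very large} solutions, which blow up faster than this.

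\paragraph{Power nonlinearities.}
For $\Ds$ and $f(t)=t^p$, very large solutions exist when $1+2s<p<\frac{1+s}{1-s}$: see Chen, Felmer and Quaas \cite{CFQ}, Abatangelo \cite{A,A2} and, in the ball, Ben Chrouda and Ben Fredj \cite{BB}. Uniqueness is proved in \cite{CFQ} among solutions comparable to $\delta^{-2s/(p-1)}$. Chen, Hajaiej and Wang \cite{CHW} obtain nonexistence for $p\le1+2s$. For $\As$, Abatangelo and Dupaigne \cite{AD} prove existence when $1+s<p<\frac1{1-s}$. The optimality of both ranges is conjectured in \cite{A}.

\paragraph{General nonlinearities.}
For $\Ds$ and $1<\inf tf'/f\le\sup tf'/f<\infty$, the condition proposed in \cite{A,A2} is
\begin{equation}\label{old}
\int^\infty\Big(\frac t{f(t)}\Big)^{1/(2s)}dt<\infty,
\end{equation}
together with the upper growth condition \eqref{E} below. Chowdhury, Vondra\v cek and Wagner \cite{CVW} noticed that \eqref{old} does not suffice for the construction of the supersolution. They proved existence for a class of subordinate Laplacians under a stronger condition, which for $\Ds$ reads
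\begin{equation}\label{cvw}
\int_t^\infty\Big(\frac\tau{f(\tau)}\Big)^{1/(2s)}d\tau\le C\,t\Big(\frac t{f(t)}\Big)^{1/(2s)}
\end{equation}
and forces $f(t)\ge ct^{1+2s+\eps}$ for large $t$. Bio\v ci\'c and Wagner \cite{BW} did the same for spectral operators. These results give sufficient conditions and upper bounds. A criterion for regularly varying $f$ was recently obtained in \cite{MP} for mixed local--nonlocal operators, where the second order part governs the blow-up.

\paragraph{A one-dimensional equation.}
Conditions \eqref{old} and \eqref{cvw} come from balancing $f(u)$ against $\delta^{-2s}u$. We show that the sum of these two terms is comparable to a weighted mass of $u$, to which everything closer to the boundary contributes. This leads to a Volterra equation, which decides existence for every nondecreasing $f$. It also shows that \eqref{cvw} is not necessary and that \eqref{old} is not sufficient.

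\section{overview and main results}

Our standing assumptions are:
\begin{itemize}
\item $s\in(0,1)$, $N\ge2$, and $\Omega\subset\R^N$ is a bounded connected open set of class $C^{1,1}$;
\item $f:[0,\infty)\to[0,\infty)$ is nondecreasing and locally H\"older continuous, $f(0)=0$, $f\not\equiv0$;
\item either $\LL=\Ds$, acting on functions extended by $0$ outside $\Omega$, and $b=0$; or $\LL=\As$ and $b=1$.
\end{itemize}
H\"older continuity serves only to make solutions classical. To treat the two operators together we set
\[
\begin{array}{c|cccc}
&\rho=\delta^{1+b}&a=\frac{2s}{1+b}&q=1+a&p^*=1+\frac a{1-s}\\[3pt]\hline
\Ds&\delta&2s&1+2s&(1+s)/(1-s)\\
\As&\delta^2&s&1+s&1/(1-s)
\end{array}
\]
and $L^1_b=L^1(\Omega,\delta^b dx)$. As in \cite{A}, $C^{2s+\eps}(\Omega)$ consists of the functions which, on each compact subset, are $C^{2s+\alpha}$ for some $\alpha>0$.

\begin{defi}
A \emph{solution} is a nonnegative $u\in L^1_b\cap C^{2s+\eps}(\Omega)$ satisfying pointwise
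\begin{equation}\label{P}
\LL u+f(u)=0\qquad\text{in }\Omega.
\end{equation}
It is \emph{very large} if $\rho(x)^{1-s}u(x)\to+\infty$ as $x\to\partial\Omega$. A \emph{profile} is a positive $U\in C(0,\infty)$, integrable near $0$, such that
\begin{equation}\label{V}
U(r)+r^af(U(r))=\frac sr\int_0^rU(z)\,dz,\qquad r>0.
\end{equation}
It is \emph{very large} if $r^{1-s}U(r)\to+\infty$ as $r\downarrow0$.
\end{defi}

\begin{theo}\label{T1}
Equation \eqref{P} has a very large solution if and only if there is a very large profile. Moreover, there are $C,r_0>0$, depending only on $N,s,\Omega$, such that for every profile $U$ there is a solution with
\begin{equation}\label{sandwich}
C^{-1}U(C\rho)\le u\le C\,U(\rho/C)\qquad\text{in }\{\rho\le r_0\}.
\end{equation}
\end{theo}

In particular existence depends neither on $\Omega$ nor on $N$. Equation \eqref{V} is a first order ODE for $\int_0^rU$, and its analysis involves two conditions, each required for large $t$:
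\begin{align}
\Phi(t)&:=\int_t^\infty f(\tau)^{-1/q}\,d\tau<\infty,\tag{KO}\label{KO}\\
\Psi(t)&:=\int_t^\infty f(\tau)\,\tau^{-1-p^*}d\tau<\infty.\tag{E}\label{E}
\end{align}

\begin{theo}\label{T2}
The set of all solutions of \eqref{P} is bounded in $L^1_b$ if and only if \eqref{KO} holds. In that case there is a function $U^*$, which is a profile or zero, such that every solution satisfies
\begin{equation}\label{univ}
u\le C\,U^*(\rho/C)\qquad\text{in }\{\rho\le r_0\}.
\end{equation}
If both \eqref{KO} and \eqref{E} hold, there is a very large solution.
\end{theo}

The two conditions become necessary if we assume that
\begin{equation}\label{R}\tag{R}
\text{for some }p\in(q,p^*),\ f(t)t^{-p}\text{ is comparable, for large $t$, to a monotone function.}
\end{equation}
We write (R$-$) if that function is nonincreasing and (R$+$) if it is nondecreasing. Every regularly varying $f$ satisfies \eqref{R}, and so does $e^t-1$.

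\begin{theo}\label{T3}
Assume \eqref{R}. A very large solution exists if and only if \eqref{KO} and \eqref{E} hold. Every very large solution satisfies, near $\partial\Omega$,
\begin{equation}\label{rate}
H(u)\asymp\delta^{2s},\qquad H(t):=\begin{cases}f(t)^{-a/q}\,\Phi(t)&\text{under {\rm(R$-$)}},\\ t^{1-p^*}/\Psi(t)&\text{under {\rm(R$+$)}}.\end{cases}
\end{equation}
If $f$ is also convex, there is at most one very large solution.
\end{theo}

Section \ref{sec-ex} applies this to powers and to the two critical cases. Section \ref{sec-com} shows that without \eqref{R} neither \eqref{KO} nor \eqref{E} is necessary, so they cannot replace the criterion of Theorem \ref{T1}.

\subsection*{Notations}
We write $g_1\asymp g_2$ if $cg_2\le g_1\le Cg_2$. Outside Sections \ref{sec-ode}, \ref{sec-rate} and \ref{sec-ex}, the constants $c,C>0$ depend only on $N,s,\Omega$ and on indicated parameters; they do not depend on $f$. We fix $r_0>0$ such that $\{\rho\le16r_0\}$ lies in a tubular neighbourhood of $\partial\Omega$ in which $\delta$ is $C^{1,1}$. We also fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

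\section{preliminaries}

\subsection{Known facts on the linear operators}
We refer to \cite[Chapters 2 and 5--7]{A} and, for the kernel estimates, to \cite{CS,So}. Both operators have the form
\[
\LL u(x)=PV\!\int_\Omega[u(x)-u(y)]J(x,y)\,dy+\kappa(x)u(x),\qquad J(x,y)\asymp\frac1{|x-y|^{N+2s}}\Big(1\wedge\frac{\delta(x)\delta(y)}{|x-y|^2}\Big)^b,
\]
with $0<\kappa\le C\delta^{-2s}$. Thus $\LL w>0$ at any positive global maximum of $w\in L^1_b$ near which $w$ is $C^{2s+\alpha}$. We call this the \emph{maximum principle}. There is $h\in C^\infty(\Omega)$ with
\[
\LL h=0,\qquad c_0\rho^{s-1}\le h\le\rho^{s-1}.
\]
The Green function satisfies
\begin{equation}\label{green}
0\le G(x,y)\le\frac C{|x-y|^{N-2s}}\Big(1\wedge\frac{\delta(x)\delta(y)}{|x-y|^2}\Big)^\gamma,
\end{equation}
where $\gamma=s$ if $b=0$ and $\gamma=1$ if $b=1$. For bounded $\psi$, the potential $G\psi$ is bounded, tends to $0$ at $\partial\Omega$, and solves $\LL G\psi=\psi$ in distributions.

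Write $J(x,y)=C_{N,s}|x-y|^{-N-2s}-S(x,y)$, where the first term is the kernel of $\Ds$. Then
\begin{equation}\label{S}
0\le S(x,y)\le C\delta(x)^{-N-2s},\qquad\LL w=\Ds w+\int_\Omega S(\cdot,y)w(y)\,dy
\end{equation}
for $w$ compactly supported in $\Omega$. Indeed $S=0$ if $b=0$. If $b=1$, the semigroup formulas for the two operators give the identity, with
\[
S(x,y)=\frac s{\Gamma(1-s)}\int_0^\infty(p_{\R^N}-p_\Omega)(t,x,y)\,\frac{dt}{t^{1+s}}.
\]
By the parabolic maximum principle, this difference of heat kernels lies between $0$ and $C\delta(x)^{-N}(1\wedge t\delta(x)^{-2})$, which gives the bound.

It follows from \eqref{S} that $|\LL\varphi|\le C\delta(x)^{-2s}$ in $B_{\delta(x)/2}(x)$ when $\varphi$ is a fixed bump function rescaled to this ball. Moreover, if $\eta\in C^\infty_c(\Omega)$, then in the interior of $\{\eta=1\}$
\begin{equation}\label{loc}
\Ds(\eta u)=\LL u+\int_\Omega\big[(1-\eta(y))J(\cdot,y)-\eta(y)S(\cdot,y)\big]u(y)\,dy.
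\end{equation}
The last term is smooth, with derivatives locally bounded by a multiple of $\|u\|_{L^1_b}$ (for $b=1$, by interior estimates for the heat equation). Hence the interior estimates for $\Ds$ \cite{RS1,Si} hold for $\LL$. That is, $\|u\|_{L^1_b}$ and a local bound on $\LL u$ control $u$ locally in $C^s$; with a local $C^\alpha$ bound on $\LL u$, $\alpha>0$ small, they control $u$ locally in $C^{2s+\alpha}$, and distributional equations then hold pointwise. In particular, a sequence of solutions which is locally uniformly bounded and equi-integrable in $L^1_b$ has a subsequence converging to a solution. The same is true if the equation holds only in subdomains exhausting $\Omega$.

\subsection{The mass seen from a point}
For $x\in\Omega$ and $0\le u\in L^1_b$ define
\[
P_x(y)=\frac{\delta(x)^{1+2s+2b}}{(\delta(x)+|x-y|)^{N+2s+2b}},\qquad d\pi_x(y)=P_x(y)\,\delta(y)^bdy,\qquad\mu(x)=\int_\Omega u\,d\pi_x.
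\]
Let $\omu(r)$ and $\umu(r)$ be the maximum and the minimum of $\mu$ on $\{\rho=r\}$. The estimate for $J$ gives
\begin{equation}\label{Jpi}
J(x,y)\,dy\ge c\rho(x)^{-q}d\pi_x(y),\qquad\text{and}\qquad J(x,y)\,dy\le C\rho(x)^{-q}d\pi_x(y)\ \text{ if }|x-y|\ge\frac{\delta(x)}{16}.
\end{equation}
We have $P_x\asymp P_{x'}$ when $\delta(x)\asymp\delta(x')$ and $|x-x'|\le C\delta(x)$. So there is $C_1\ge1$ with
\begin{equation}\label{doub}
C_1^{-1}\umu(r)\le\mu\le C_1\omu(r)\qquad\text{in }\{r/2\le\rho\le2r\},\quad r\le r_0.
\end{equation}
Also $P_x\asymp1$, and hence $\mu(x)\asymp\|u\|_{L^1_b}$, when $\rho(x)\ge r_0$.

\begin{lem}\label{Lmass}
Let $x\in\Omega$ and $r=\rho(x)$.
\begin{itemize}
\item[i)] $\pi_x(\{\rho\le R\})\le C(R\wedge r)$ for all $R>0$. Hence $\int W(\rho)\,d\pi_x\le C\int_0^rW$ for nonincreasing $W\ge0$. If $R\le r\wedge r_0$, then $\pi_x(\{R\le\rho\le2R\})\ge cR$.
\item[ii)] If $R\le r$, then $\int_{\{\rho\ge R\}}\rho^{-q}\mu\,d\pi_x\le CR^{-a}\mu(x)$.
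\item[iii)] If $R\le r\wedge r_0$, then $\int_{\{\rho\le R\}}u\,d\pi_x\le C\omu(R)$ and $\umu(R)\le C\mu(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $d=\delta(x)$ and $e=R^{1/(1+b)}$.

\emph{Proof of i).} For all $e,D>0$ we have
\begin{equation}\label{layer}
|\{\delta\le e\}\cap B_D(x)|\le CeD^{N-1}.
\end{equation}
Summing over $D=2^jd$ gives $\pi_x(\{\delta\le e\})\le Ce^{1+b}$. From $\delta(y)\le d+|x-y|$ we get $\pi_x(\Omega)\le Cd^{1+b}$. For the lower bound, $\{R\le\rho\le2R\}\cap B_{4d}(x)$ has volume at least $ced^{N-1}$, and $P_x\asymp d^{1-N}$ there.

\emph{Proof of ii).} By Fubini's theorem it suffices to show, for $\xi\in\Omega$, that
\[
\int_{\{\delta\ge e\}}\frac{\delta(y)^{2b}P_x(y)}{(\delta(y)+|y-\xi|)^{N+2s+2b}}\,dy\le Ce^{-2s}P_x(\xi).
\]
Let $D=d+|x-\xi|$. Where $|y-\xi|\le D/2$, the integrand is at most $CP_x(\xi)(e+|y-\xi|)^{-N-2s}$, which gives the required bound. The remaining region contributes at most
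\[
CD^{-N-2s-2b}\int_\Omega\delta^{2b}P_x\le CD^{-N-2s-2b}d^{1+2b}=Cd^{-2s}P_x(\xi),
\]
and $d\ge e$.

\emph{Proof of iii).} Take a maximal $e$-separated set $\{x_i\}$ in $\{\delta=e\}$. The balls $B_{2e}(x_i)$ cover $\{\delta\le e\}$. On each of them $P_x\asymp P_x(x_i)$, and the integral of $u\delta^b$ is at most $Ce^{N-1}\omu(R)$. The balls $B_{e/2}(x_i)$ are disjoint, so by i)
\[
\sum_iP_x(x_i)e^{N-1}\le Ce^{-1-b}\pi_x(\{\delta\le2e\})\le C.
\]
This proves the first inequality. For the second, restrict the integral in ii) to $\{R\le\rho\le2R\}$ and use i) and \eqref{doub}.
\end{proof}

\subsection{Two barriers}
Set
\[
E_R=G\big[R^s\rho^{-q}(1-\chi(2\rho/R))\big],\qquad\Theta_z=h\,\chi(\rho/z).
\]

\begin{lem}\label{Lbar}
For nonincreasing $W\ge0$ and $0<R<R'\le\infty$,
\begin{equation}\label{GW}
G\big[W(\rho)\one_{\{R\le\rho\le R'\}}\big]\le Ch\int_{R/2}^{R'}z^{a-s}W(z)\,dz.
\end{equation}
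Moreover, for $R>0$ and $0<z\le r_0$,
\begin{equation}\label{bar}
0\le E_R\le Ch,\qquad\LL E_R\ge R^s\rho^{-q}\one_{\{\rho\ge R\}},\qquad-\LL\Theta_z\le C_2z^s\rho^{-q}\one_{\{\rho>z\}}.
\end{equation}
\end{lem}

\begin{proof}
Let $d=\delta(x)$, $e=z^{1/(1+b)}$ and $D=\max\{d,e\}$. We integrate $G(x,\cdot)$ over $\{z\le\rho\le2z\}$, for any $z>0$. By \eqref{green} and \eqref{layer}, the points with $|x-y|\ge D/2$ contribute at most
\[
C\sum_{j\ge0}(De)^\gamma e\,(2^jD)^{2s-2\gamma-1}\le Ce^{1+\gamma}D^{2s-\gamma-1}.
\]
Closer points occur only if $d\le4e$, and they contribute at most $Ce^{2s}$. The total is at most $Ce^{1+\gamma}d^{2s-\gamma-1}=Cz^{q-s}\rho(x)^{s-1}$. Summing over dyadic layers gives \eqref{GW}, and the claims on $E_R$ follow.

Since $\LL h=0$,
\[
-\LL\Theta_z(x)=PV\!\int_\Omega\big[\chi(\rho(y)/z)-\chi(\rho(x)/z)\big]h(y)J(x,y)\,dy.
\]
This is nonpositive if $\rho(x)\le z$. If $\rho(x)\ge4z$, it is at most $C\rho(x)^{-q}\int_{\{\rho\le2z\}}h\,d\pi_x\le Cz^s\rho(x)^{-q}$.

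Let $z<\rho(x)<4z$. We need the bound $Cd^{-2s}h(x)$. For the integral outside $B_{d/8}(x)$ it follows from \eqref{Jpi} and Lemma \ref{Lmass} i). In the same way, \eqref{loc} gives $|\Ds(\eta h)|\le Cd^{-2s}h(x)$ in $B_{d/4}(x)$, where $\eta$ is a cutoff supported in $B_{d/2}(x)$ and equal to $1$ in $B_{3d/8}(x)$. The rescaled interior estimate yields
\[
|h(y)-h(x)|\le Ch(x)(|x-y|/d)^s\qquad\text{in }B_{d/8}(x).
\]
As $1+s>2s$, we may replace $h(y)$ by $h(x)$ in this ball, with an error $O(d^{-2s}h(x))$. The remaining principal value has the same size, by \eqref{S} and because $\chi(\rho/z)$ is $C^{1,1}$ at scale $d$.
\end{proof}

\section{the one-dimensional problem}\label{sec-ode}

A \emph{trajectory} is a positive solution $m$ on $(0,\infty)$ of
\begin{equation}\label{ode}
m'=U,\qquad U+r^af(U)=\frac{s\,m}r.
\end{equation}
The second equation determines $U\in[0,sm/r]$ as a continuous function of $(r,m)$, increasing and $(s/r)$-Lipschitz in $m$. So for each $M>0$ there is exactly one trajectory $m_M$ with $m_M(1)=M$. We put $m_0=0$. Both $m_M$ and $U_M$ are continuous and increasing in $M\ge0$. With $k=r^{-s}m$ we have
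\begin{equation}\label{k}
k'=-r^{a-s}f(U),\qquad U\le k\,r^{s-1}.
\end{equation}
Thus along a trajectory $m$ increases, $k$ does not increase, and $m/r=kr^{s-1}$ decreases strictly from $+\infty$. By \eqref{ode}, $U$ also decreases strictly from $+\infty$. Since $m_M(r)\ge M(1\wedge r^s)$, we have $U_M(r)\to\infty$ as $M\to\infty$. We write $m(0)$ and $k(0)$ for the limits at $0$. Profiles are the derivatives of the trajectories with $m(0)=0$.

\begin{lem}\label{Lode}
\begin{itemize}
\item[i)] If \eqref{KO} fails, then $m_M(0)=0$ for all $M$. If it holds, there is $M^*\in[0,\infty)$ such that $m_M(0)=0$ exactly when $M\le M^*$.
\item[ii)] If \eqref{E} fails, then $k_M(0)=\infty$ for all $M>0$. If it holds, there is $M_*\in(0,\infty]$ such that $k_M(0)<\infty$ exactly when $M<M_*$.
\item[iii)] If $f(t)=O(t^{p^*})$ at infinity, as is the case under \eqref{E}, then $k(0)=\infty$ implies $r^{1-s}U(r)\to\infty$.
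\end{itemize}
In particular, under \eqref{KO} and \eqref{E} we have $0<M_*\le M^*<\infty$, and $U_M$ is a very large profile for $M\in[M_*,M^*]$.
\end{lem}

\begin{proof}
\emph{Proof of i).} Suppose $m(0)>0$. As $U$ is monotone and integrable, $rU\to0$, and so $r^qf(U)\to sm(0)$. Hence $|\{U>t\}|\ge cf(t)^{-1/q}$ for large $t$, and \eqref{KO} follows from the integrability of $U$ near $0$.

Conversely, $z^qf(U(z))\le m(r)$ for $z\le r$. Integrating the distribution function of $U$ gives
\begin{equation}\label{distr}
m(r)-m(0)\le rt+m(r)^{1/q}\,\Phi(t).
\end{equation}
Under \eqref{KO}, taking $r=1$ shows that $m_M(0)>0$ for large $M$. The set of $M$ with $m_M(0)=0$, that is $M=\int_0^1U_M$, is an interval containing $0$. It is closed by monotone convergence.

\emph{Proof of ii).} For any $K>0$, a change of variable shows that \eqref{E} is equivalent to $\int_0^1r^{a-s}f(Kr^{s-1})\,dr<\infty$. If $0<k(0)<\infty$, then $rU(r)\ge m(2r)-m(r)\ge cr^s$ for small $r$, and \eqref{k} gives \eqref{E}.

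Now assume \eqref{E}. The set of $M$ with $k_M(0)<\infty$ is an interval containing $0$, and we show that it is open in $[0,\infty)$. Let $k_M(0)<K$, and choose $r_1$ with $\int_0^{r_1}r^{a-s}f(2Kr^{s-1})\,dr<K$. For $M'$ near $M$ we have $k_{M'}(r_1)<K$. By \eqref{k}, $k_{M'}$ cannot reach $2K$ on $(0,r_1)$.

\emph{Proof of iii).} If $U(r)\le Kr^{s-1}$ along a sequence $r\downarrow0$, then $sk(r)\le K+r^{q-s}f(Kr^{s-1})$ stays bounded along it.
\end{proof}

\section{a harnack inequality with absorption}

The next statement is the $N$-dimensional counterpart of \eqref{ode}. For $f=0$ it amounts to the two half Harnack inequalities for nonlocal equations, and the touching argument in the first step is the one used by Ros-Oton and Serra \cite{RS2}.

\begin{prop}\label{Har}
Let $0\le u\in L^1_b\cap C^{2s+\eps}(\Omega)$ satisfy $\LL u+f(u)=0$ in $B_{\delta(x)/2}(x)$. Then
\begin{equation}\label{har}
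\rho(x)u(x)+\rho(x)^qf(u(x))\asymp\mu(x).
\end{equation}
\end{prop}

\begin{proof}
Put $d=\delta(x)$ and $T=\rho(x)^{-q}\mu(x)$. We must prove $d^{-2s}u(x)+f(u(x))\asymp T$. All balls are centred at $x$. Take $\varphi\in C_c^\infty(B_{d/8})$ with $0\le\varphi\le1=\varphi(x)$ and $|\LL\varphi|\le Cd^{-2s}$ in $B_{d/2}$.

\emph{First step: the lower bound.} Let $t\le u(x)$ be the largest number with $t\varphi\le u$, and let $x_0\in\operatorname{supp}\varphi$ be a contact point. Then $u(x_0)\le t$, and \eqref{Jpi} gives
\[
-f(u(x))-Ctd^{-2s}\le\LL(u-t\varphi)(x_0)=-\int_\Omega(u-t\varphi)J(x_0,\cdot)\le-cT+Ctd^{-2s}.
\]

\emph{Second step: the bound on $u$.} Let $w=u\one_{B_{d/2}}$. By \eqref{S} and \eqref{Jpi}, $\Ds w\le\LL w\le CT$ in $B_{3d/8}$. The mean value formula \cite[Theorem 2.1]{A} gives, for $x'\in B_{d/4}$ and $d/16<\tau<d/8$,
\[
w(x')\le C\int_{\{|y|>\tau\}}\frac{\tau^{2s}\,w(x'-y)}{|y|^N(|y|^2-\tau^2)^s}\,dy+C\tau^{2s}T.
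\]
The average of this kernel over $\tau$ is at most $Cd^{-N}$. Hence
\[
Q:=\sup_{B_{d/4}}u\le Cd^{-N}\int w+Cd^{2s}T\le Cd^{2s}T.
\]

\emph{Third step: the bound on $f(u)$.} We may assume $Q>0$. The maximum of $u+2Q\varphi$ over $\overline{B_{d/4}}$ is attained at some $x_0\in B_{d/8}$, and $u(x_0)\ge u(x)$. There
\[
\LL(u+2Q\varphi)(x_0)\ge-\int_{\Omega\setminus B_{d/4}}u\,J(x_0,\cdot)\ge-CT.
\]
Thus $f(u(x))\le f(u(x_0))\le CT+CQd^{-2s}\le CT$.
\end{proof}

\begin{lem}\label{Lapriori}
Assume \eqref{KO}. Every solution satisfies $\mu\le C\big(\rho\,t+\Phi(t)^{q/a}\big)$ in $\Omega$, for each $t$ with $f(t)>0$. In particular the solutions are bounded in $L^1_b$ and locally uniformly bounded, and $\omu(R)\to0$ as $R\downarrow0$.
\end{lem}

\begin{proof}
Let $u\not\equiv0$, $x\in\Omega$, $\tau\ge t$ and $R=(\mu(x)/f(\tau))^{1/q}$. If $R\le\rho(x)$, then \eqref{har} and Lemma \ref{Lmass} give
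\[
\pi_x(\{u>\tau\})\le CR+\frac1{f(\tau)}\int_{\{\rho\ge R\}}f(u)\,d\pi_x\le CR+\frac{CR^{-a}\mu(x)}{f(\tau)}\le CR.
\]
If $R>\rho(x)$, the same bound holds because $\pi_x(\Omega)\le C\rho(x)$. Integrating in $\tau$,
\[
\mu(x)\le C\rho(x)t+C\mu(x)^{1/q}\Phi(t).
\]
Since $\mu(x)<\infty$, Young's inequality gives the estimate. Local boundedness follows from \eqref{har}.
\end{proof}

\section{comparison with the one-dimensional problem}

Estimate \eqref{har} holds only up to constants, whereas the factor $s$ in \eqref{ode} determines an exponent. The next two lemmas recover this exponent from the harmonic function $h$. Throughout the section $R\le r_0$, and $0\le u\in L^1_b\cap C^{2s+\eps}(\Omega)$ satisfies the equation in $\{\rho>R/16\}$. In particular \eqref{har} holds in $\{\rho\ge R/2\}$.

\subsection{Construction of a supersolution}

\begin{lem}\label{Lup}
Suppose $\omu(R)\le KR^s$ with $K>0$.
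\begin{itemize}
\item[i)] In $\{\rho\ge R\}$ we have $u\le CK\rho^{s-1}$ and $f(u)\le CKR^{s-q}$.
\item[ii)] For each $\eta>0$ there is $\Lambda=\Lambda(\eta,N,s,\Omega)$ such that, if $R\le r\le r_0$ and
\[
\int_R^rz^{a-s}f(Kz^{s-1}/\Lambda)\,dz\ge\Lambda K,
\]
then $u\le\eta Kr^{s-1}$ in $\{\rho\ge r\}$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Proof of i).} Let $\tilde u=u\one_{\{\rho\ge R/2\}}$. By \eqref{doub} and \eqref{har}, $\tilde u\le CKh$ in $\{\rho\le R\}$. By \eqref{Jpi} and Lemma \ref{Lmass} iii),
\begin{equation}\label{tail}
\LL\tilde u\le-f(u)+C_3KR^s\rho^{-q}\qquad\text{in }\{\rho>R\}.
\end{equation}
The maximum principle and \eqref{bar} give $\tilde u\le CK(h+E_R)\le C_4Kh$ in $\Omega$. By Lemma \ref{Lmass} i) and iii), it follows that $\mu\le CK\rho^s$ in $\{\rho\ge R\}$. Now \eqref{har} bounds $f(u)$.

\emph{Proof of ii).} We choose $\ell\ge2$ depending on $\eta$, and then $\Lambda$ large. The function $\sigma(z)=f(Kz^{s-1}/\Lambda)$ is nonincreasing.

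If $r\le4\ell R$, the hypothesis gives $\sigma(R)\ge c_\ell\Lambda KR^{s-q}$. For large $\Lambda$ this exceeds the bound on $f(u)$ in i). Hence $u<KR^{s-1}/\Lambda\le\eta Kr^{s-1}$ in $\{\rho\ge R\}$.

Let $r>4\ell R$. By the monotonicity of $\sigma$,
\[
I:=\int_{\ell R}^{r/2}z^{a-s}\sigma(z/\ell)\,dz=\ell^{q-s}\int_R^{r/(2\ell)}z^{a-s}\sigma(z)\,dz\ge c_\ell\int_R^rz^{a-s}\sigma(z)\,dz\ge c_\ell\Lambda K.
\]
Let $\nu$ be the probability measure $I^{-1}z^{a-s}\sigma(z/\ell)\,dz$ on $[\ell R,r/2]$, and set
\[
v=C_4K\int\big(\Theta_z+C_2\ell^{-s}E_{\ell z}\big)\,d\nu(z)+C_3K\ell^{-s}E_{\ell R}+K\ell^{-s}h.
\]
In $\{\rho\le\ell R\}$ we have $v\ge C_4Kh\ge\tilde u$. In $\{\rho>\ell R\}$, by \eqref{bar},
\[
-\LL v+C_3KR^s\rho^{-q}\le CK\int_{(\rho/\ell,\rho)}z^s\rho^{-q}\,d\nu(z)\le\frac{CK}I\,\sigma(\rho/\ell^2)\le f(K\ell^{-s}h)\le f(v),
\]
provided $\Lambda$ is large in terms of $\ell$. With \eqref{tail} this gives $\LL(\tilde u-v)\le f(v)-f(u)$ there. So $\tilde u\le v$ by the maximum principle. In $\{\rho\ge r\}$ the functions $\Theta_z$, $z\le r/2$, vanish, and therefore $u\le CK\ell^{-s}r^{s-1}$. We choose $\ell$ with $C\ell^{-s}\le\eta$.
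\end{proof}

\subsection{Construction of a subsolution}

\begin{lem}\label{Llow}
There is $\eps_0=\eps_0(N,s,\Omega)>0$ such that, if $K>0$, $R\le r\le r_0$,
\[
\umu(R)\ge KR^s\qquad\text{and}\qquad\int_{R/2}^rz^{a-s}f(Kz^{s-1})\,dz\le\eps_0K,
\]
then $u\ge\eps_0Kr^{s-1}$ on $\{\rho=r\}$.
\end{lem}

\begin{proof}
By \eqref{Jpi} and Lemma \ref{Lmass} i), $\LL(h\one_{\{\rho\ge R\}})\le C_5R^s\rho^{-q}$ in $\{\rho\ge2R\}$. By \eqref{bar} we can fix $\ell=\ell(N,s,\Omega)\ge2$ such that
\[
w=h\one_{\{\rho\ge R\}}-C_5\ell^{-s}E_{\ell R}
\]
satisfies $w\ge h/2$ in $\{\rho\ge R\}$ and $\LL w\le0$ in $\{\rho>\ell R\}$.

In $\{R\le\rho\le\ell R\}$, Lemma \ref{Lmass} iii) and \eqref{har} give $KR^s\le C(Ru+R^qf(u))$. Where $u\le KR^{s-1}$, the hypothesis on $[R/2,R]$ gives $R^qf(u)\le C\eps_0KR^s$. So there is $\theta=\theta(N,s,\Omega)\in(0,1)$ such that, for small $\eps_0$,
\[
u\ge\theta KR^{s-1}\qquad\text{in }\{R\le\rho\le\ell R\}.
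\]
This settles the case $r\le\ell R$.

For $r>\ell R$, define $\ell_1$ by $\ell_1^{s-1}=c_0/4$. Let $\psi$ be $f(K\rho^{s-1})$ times a Lipschitz cutoff which equals $1$ in $\{\ell R\le\rho\le\ell_1r\}$ and vanishes outside $\{R\le\rho\le2\ell_1r\}$. By \eqref{GW} and monotonicity,
\[
G\psi\le Ch\int_{R/2}^{2\ell_1r}z^{a-s}f(Kz^{s-1})\,dz\le C\eps_0Kh.
\]
Set $v=\theta K(w-c_0r^{s-1}/4)-G\psi$. Then $v\le K\rho^{s-1}$ everywhere, and $v\le u$ outside $\{\ell R<\rho<\ell_1r\}$. At a positive maximum of $v-u$ we would have $0<\LL(v-u)\le-f(K\rho^{s-1})+f(u)\le0$. Hence $u\ge v$. On $\{\rho=r\}$ we have $v\ge(\theta c_0/4-C\eps_0)Kr^{s-1}$, which suffices for small $\eps_0$.
\end{proof}

\subsection{Propagation towards the interior}

\begin{prop}\label{Prop}
For each $C_0\ge1$ there is $C=C(C_0,N,s,\Omega)$ such that the following holds for every trajectory $m$.
\begin{itemize}
\item[a)] If $\omu(R)\le C_0m(R)$, then $u\le CU(r/C)$ in $\{\rho\ge r\}$, for all $r\in[R,r_0]$.
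\item[b)] If $\umu(R)\ge m(R)/C_0$, then $u\ge C^{-1}U(C\rho)$ in $\{R\le\rho\le r_0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $A\ge1$ be a large constant, chosen last, and let $B=A^{2/a}$. A direct computation shows that
\begin{align*}
m^+(r)&=AB\,m(r/B)&&\text{solves \eqref{ode} with $f$ replaced by }g^+(t)=A^{-1}f(t/A),\\
m^-(r)&=(AB)^{-1}m(Br)&&\text{solves \eqref{ode} with $f$ replaced by }g^-(t)=Af(At).
\end{align*}
Their derivatives are $AU(r/B)$ and $A^{-1}U(Br)$. Since $m/r$ decreases, $m^+\ge Am$ and $m^-\le m/A$.

\smallskip
\emph{Proof of a).} Write $m,U,k,g$ for the objects associated with $m^+$, so that $\omu(R)\le(C_0/A)m(R)$. We claim that for a small $\eta=\eta(N,s,\Omega)$, large $A$, and every $R_1\in[R,r_0]$,
\begin{equation}\label{ind-up}
\omu\le C_1m\text{ on }[R,R_1]\quad\Longrightarrow\quad u\le\eta U(r)\text{ in }\{\rho\ge r\}\ \text{ and }\ \omu(r)\le m(r),\quad r\in[R,R_1].
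\end{equation}
By \eqref{doub}, the premise holds for $R_1=2R\wedge r_0$, and the conclusion for $R_1$ implies the premise for $2R_1\wedge r_0$. So \eqref{ind-up} proves a) by induction. To prove the bound on $u$, fix $r\in[R,R_1]$ and distinguish three cases.
\begin{itemize}
\item Suppose $U(r)\le sm(r)/(2r)$. Then $g(U(r))\ge sm(r)/(2r^q)>0$. Lemma \ref{Lup} i) at level $r$ gives $Ag(Au)=f(u)\le Cg(U(r))$ in $\{\rho\ge r\}$. For large $A$ it follows that $u<U(r)/A\le\eta U(r)$.
\item Suppose $U(r)>sm(r)/(2r)$ and $k(R)\le2k(r)$. Lemma \ref{Lup} i) at level $R$ gives $u\le C(C_0/A)k(r)r^{s-1}\le\eta U(r)$ in $\{\rho\ge r\}$, for large $A$.
\item Suppose $U(r)>sm(r)/(2r)$ and $k(R)>2k(r)$. Choose $R'\in(R,r)$ with $k(R')=2k(r)$, and put $K=2C_1k(r)$. Then $\omu(R')\le KR'^s$ and, by \eqref{k},
\[
\frac K{2C_1}=\int_{R'}^rz^{a-s}g(U)\,dz\le\frac1A\int_{R'}^rz^{a-s}f(Kz^{s-1}/A)\,dz.
\]
For large $A$, Lemma \ref{Lup} ii) applies at level $R'$ with $s\eta/(4C_1)$ in place of $\eta$. It gives $u\le\eta U(r)$ in $\{\rho\ge r\}$.
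\end{itemize}
Finally, for $\rho(x)=r$, Lemma \ref{Lmass} yields
\[
\mu(x)\le C\omu(R)+\eta\int_\Omega U(\rho\wedge r)\,d\pi_x\le C(C_0/A+\eta)\,m(r)\le m(r).
\]

\emph{Proof of b).} Now write $m,U,k,g$ for the objects associated with $m^-$, so that $\umu(R)\ge(A/C_0)m(R)$. As before, it suffices to prove
\begin{equation}\label{ind-low}
\umu\ge m/C_1\text{ on }[R,R_1]\quad\Longrightarrow\quad u\ge\Gamma U(r)\text{ on }\{\rho=r\}\ \text{ and }\ \umu(r)\ge m(r),\quad r\in[R,R_1].
\end{equation}
The constants are chosen in the following order: $\Gamma$ large, $\theta$ small, $\Lambda$ large, $A$ large.

Suppose first that $U(r)\le\theta m(r)/r$. If $u(x)<\Gamma U(r)$ at a point with $\rho(x)=r$, then $f(u(x))=A^{-1}g(u(x)/A)\le A^{-1}g(U(r))\le m(r)/(Ar^q)$. By \eqref{har},
\[
m(r)/C_1\le\mu(x)\le C(\Gamma\theta+A^{-1})\,m(r),
\]
which is false for small $\theta$ and large $A$.

Suppose next that $U(r)>\theta m(r)/r$. Let $R'$ be the smallest number in $[R,r]$ with $k(R')\le\Lambda k(r)$, and put $K=\Lambda k(r)/C_1$. Either $k(R')=\Lambda k(r)$ or $R'=R$. In both cases $\umu(R')\ge KR'^s$, provided $A\ge C_0\Lambda$. On $[R'/2,r]$ we have $k(r)\le k\le2\Lambda k(r)$. We claim that
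\begin{equation}\label{Ulow}
U(z)\ge c_{\theta,\Lambda}\,k(r)z^{s-1},\qquad z\in[R'/2,r].
\end{equation}
Let $\ell^s=4\Lambda$. If $\ell z\le r$, then $\ell zU(z)\ge m(\ell z)-m(z)\ge2\Lambda k(r)z^s$. If $\ell z>r$, then $U(z)\ge U(r)\ge\theta k(r)(\ell z)^{s-1}$. This proves \eqref{Ulow}. For large $A$ we thus have $Kz^{s-1}/A\le U(z)$ on this interval, and by \eqref{k}
\[
\int_{R'/2}^rz^{a-s}f(Kz^{s-1})\,dz\le\frac1A\int_{R'/2}^rz^{a-s}g(U)\,dz\le\frac{2\Lambda k(r)}A\le\eps_0K.
\]
Lemma \ref{Llow} at level $R'$ gives $u\ge\eps_0\Lambda U(r)/C_1\ge\Gamma U(r)$ on $\{\rho=r\}$.

It remains to bound $\mu(x)$ when $\rho(x)=r$. We apply Lemma \ref{Lmass} i) to the layers $\{2^{-j-1}r\le\rho\le2^{-j}r\}$ with $j\ge0$ and $2^{-j-1}r\ge R$, and obtain
\[
\mu(x)\ge c\,\Gamma\sum_j2^{-j}r\,U(2^{-j}r)\ge c\,\Gamma\big(m(r)-m(4R)\big).
\]
Lemma \ref{Lmass} iii) also gives $\mu(x)\ge c(A/C_0)m(4R)$, since $m(4R)\le4m(R)$. Hence $\mu(x)\ge m(r)$ when $\Gamma$ and $A$ are large.
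\end{proof}

\section{existence}

\subsection{Construction of solutions}\label{sec-constr}

Let $U$ be a profile, $R\le r_0$, $K=k(R)$ and $\zeta=1-\chi(32\rho/R)$. Extend $f$ by $0$ to $(-\infty,0)$. The map $w\mapsto G[\zeta f(Kh-w)]$ sends the cone of nonnegative continuous functions on $\operatorname{supp}\zeta$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point $w$, which the same formula extends to $\Omega$. Then $u_R=Kh-w$ belongs to $C^{2s+\eps}(\Omega)$ and satisfies $\LL u_R+\zeta f(u_R)=0$.

Since $u_R\to+\infty$ at $\partial\Omega$ and $\LL u_R=0$ where $u_R<0$, the maximum principle gives $u_R\ge0$. A positive maximum of $w$ must lie in $\operatorname{supp}\zeta$, where $w\le Kh\le CKR^{s-1}$. Therefore
\[
u_R\le Kh\ \text{ in }\Omega,\qquad u_R\ge Kh/2\ \text{ in }\{\rho\le cR\}.
\]
By Lemma \ref{Lmass} i), the mass of $u_R$ satisfies $\mu\asymp KR^s=m(R)$ on $\{\rho=R\}$. Proposition \ref{Prop} shows that $u_R$ satisfies \eqref{sandwich} in $\{R\le\rho\le r_0\}$ and is bounded in $\{\rho\ge r_0\}$ independently of $R$. With Lemma \ref{Lmass} iii) we also get
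\[
\int_{\{\rho\le r\}}u_R\,\delta^b\le Cm(R)+C\int_0^rU(z/C)\,dz\le Cm(r),\qquad R\le r\le r_0.
\]
As $m(0)=0$, the functions $u_R$ are equi-integrable along any sequence $R\downarrow0$. A subsequence converges to a solution satisfying \eqref{sandwich}.

\subsection{Proof of Theorem \ref{T2}}

Assume \eqref{KO}. Lemma \ref{Lapriori} gives the bound in $L^1_b$. Let $u$ be a solution and $M>M^*$. Then $m_M(0)>0$, so $\omu(R)\le m_M(R)$ for all small $R$. By Proposition \ref{Prop} a), $u\le CU_M(\rho/C)$ in $\{\rho\le r_0\}$. Letting $M\downarrow M^*$ proves \eqref{univ} with $U^*=U_{M^*}$.

If \eqref{KO} fails, every $U_M$ is a profile. By \eqref{sandwich}, the corresponding solutions are unbounded in $L^1_b$ as $M\to\infty$. Finally, under \eqref{KO} and \eqref{E}, Lemma \ref{Lode} provides a very large profile, and Paragraph \ref{sec-constr} a very large solution.\qed

\subsection{Proof of Theorem \ref{T1}}

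In view of Paragraph \ref{sec-constr}, it remains to obtain a very large profile from a very large solution $u$. Under \eqref{KO}, $U^*$ is such a profile, by \eqref{univ}.

If \eqref{KO} fails, every $U_M$ is a profile. Let $C$ be the constant of Proposition \ref{Prop} for $C_0=1$, and fix $M$ so large that $C^{-1}U_M(Cr_0)>\max_{\{\rho=r_0\}}u$. Part b) of that proposition forces $\umu(R)<m_M(R)$ for every $R\le r_0$. Let $x_R$ be a point where $\umu(R)$ is attained. By \eqref{har} and \eqref{ode}, for a large constant $B$,
\[
u(x_R)+R^af(u(x_R))\le C\,\frac{m_M(R)}R\le s\,\frac{m_M(R/B)}{R/B}\le U_M(R/B)+R^af(U_M(R/B)).
\]
The middle inequality uses $k_M(R/B)\ge k_M(R)$. Hence $U_M(R/B)\ge u(x_R)$ for all $R\le r_0$, and $U_M$ is very large.\qed

\section{boundary behaviour and uniqueness: proof of theorem \ref{T3}}\label{sec-rate}

Sufficiency is contained in Theorem \ref{T2}. Note that (R$-$) implies \eqref{E}, and (R$+$) implies \eqref{KO}. In the first two steps $U$ is any very large profile, so that $m(0)=0$ and $k(0)=\infty$. We take $r$ small and write $t=m(r)/r$. We prove the missing integral condition and
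\begin{equation}\label{HU}
H(U(r))\asymp r^a.
\end{equation}
Necessity then follows from Theorem \ref{T1}.

\paragraph{\it Step 1: the case {\rm(R$-$)}.}
Here $f(\lambda\tau)\le C\lambda^pf(\tau)$ for $\lambda\ge1$ and large $\tau$. Choose $r'<r$ with $k(r')=2k(r)$. By \eqref{k}, and since $p<p^*$,
\[
k(r)=\int_{r'}^rz^{a-s}f(U)\,dz\le\int_0^rz^{a-s}f\big(2t(z/r)^{s-1}\big)\,dz\le Cr^{q-s}f(t).
\]
If $U(r)\ge st/2$, this gives $m\le Cr^qf(U)$. Otherwise \eqref{ode} gives the same inequality. Thus $m\asymp r^qf(U)$.

For $\tau=U(z)$ with $z\le r$ we deduce $f(\tau)^{-1/q}\le Czm(z)^{-1/q}\le C\int_{\{U>\tau\}}m^{-1/q}$. By Fubini's theorem,
\[
\Phi(U(r))\le C\int_0^rm'\,m^{-1/q}\le Cm(r)^{a/q},
\]
which proves \eqref{KO}. Conversely, $rU\le m^{1/q}Uf(U)^{-1/q}\le Cm^{1/q}\Phi(U)$, because $f(2U)\le Cf(U)$. Using \eqref{distr} at the level $U(r)$ we get $m^{a/q}\le C\Phi(U)$. Hence $\Phi(U)\asymp m^{a/q}\asymp r^af(U)^{a/q}$, which is \eqref{HU}.

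\paragraph{\it Step 2: the case {\rm(R$+$)}.}
Since $p>q$, we have $\Phi(\tau)\le C\tau f(\tau)^{-1/q}$ for large $\tau$. If $U(r)\le st/2$, then $m\le Cr^qf(U)$, and \eqref{distr} at the level $U(r)$ gives $m\le CrU$. So in all cases $ct\le U\le t$. By \eqref{ode} and \eqref{k},
\[
\frac d{dr}k^{1-p^*}=(p^*-1)\frac{f(U)\,t^{-p^*}}r,\qquad1-s\le-\frac rt\frac{dt}{dr}\le1.
\]
Integrating from $0$ gives $c\Psi(ct)\le k^{1-p^*}\le C\Psi(t)$. This proves \eqref{E}. Since $\Psi$ decreases, it also gives $\Psi(U)\asymp k^{1-p^*}\asymp U^{1-p^*}r^{-a}$, which is \eqref{HU}.

\paragraph{\it Step 3: the rate.}
Let $u$ be a very large solution, so that \eqref{KO} and \eqref{E} hold. By \eqref{har}, $R^{-s}\umu(R)\to\infty$. For $M<M_*$ we therefore have $\umu(R)\ge m_M(R)$ for all small $R$. We apply Proposition \ref{Prop} b), let $M\uparrow M_*$, and recall \eqref{univ}:
\[
C^{-1}U_{M_*}(C\rho)\le u\le CU_{M^*}(\rho/C)\qquad\text{in }\{\rho\le r_0\}.
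\]
Both profiles are very large. For $\lambda\ge1$ and large $\tau$ we have $c_\lambda H(\tau)\le H(\lambda\tau)\le CH(\tau)$. Under (R$-$) this follows from the monotonicity and doubling of $f$. Under (R$+$), the identity $1/H(\tau)=\tau^{-1}\int_1^\infty f(\tau z)z^{-1-p^*}dz$ and the monotonicity of $\Psi$ give more precisely
\begin{equation}\label{Hdec}
\lambda^{1-p^*}H(\tau)\le H(\lambda\tau)\le C\lambda^{1-p}H(\tau).
\end{equation}
Now \eqref{rate} follows from \eqref{HU}, since $\rho^a=\delta^{2s}$.

\paragraph{\it Step 4: uniqueness.}
Let $f$ be convex. Then $f(\lambda\tau)\ge\lambda f(\tau)$ for $\lambda\ge1$, so $H(\lambda\tau)\le\lambda^{-a/q}H(\tau)$ under (R$-$). By this inequality or \eqref{Hdec}, and by \eqref{rate}, any two very large solutions are comparable near $\partial\Omega$. They are positive by \eqref{har}, and hence comparable in $\Omega$.

For $M<M_*$ let $v_M$ be a solution associated with $U_M$ in Paragraph \ref{sec-constr}. It is $O(\rho^{s-1})$. By the maximum principle it lies below every classical supersolution $w\ge0$ with $\rho^{1-s}w\to\infty$ at $\partial\Omega$. By Lemma \ref{Lapriori} and \eqref{univ}, $v_M$ converges along a sequence $M\uparrow M_*$ to a solution $\underline u$. This solution is very large by \eqref{sandwich}, and it lies below every such $w$.

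We conclude with the convexity argument of Marcus and V\'eron \cite{MV}. Any very large solution satisfies $\underline u\le u\le C\underline u$. Put $\theta=1/(2C)$ and $w=(1+\theta)\underline u-\theta u\ge\underline u/2$. By convexity,
\[
f(w)\ge(1+\theta)f(\underline u)-\theta f(u)=-\LL w.
\]
Hence $w\ge\underline u$, that is, $u=\underline u$.\qed

\section{examples}\label{sec-ex}

\begin{ex}[Powers]
For $f(t)=t^p$, $p>0$, a very large solution exists if and only if
\[
1+2s<p<\frac{1+s}{1-s}\quad\text{for }\Ds,\qquad\qquad1+s<p<\frac1{1-s}\quad\text{for }\As.
\]
Both ranges in \cite{A} are thus optimal. The solution is comparable to $\delta^{-2s/(p-1)}$, and it is unique among all very large solutions.\hfill$\blacklozenge$
\end{ex}

\begin{ex}[The lower endpoint]
Let $f(t)=t^q\ln^\alpha(1+t)$, $\alpha>0$. A very large solution exists if and only if $\alpha>q$. Then $H(t)\asymp t^{-a}\ln^{1-\alpha}t$, so that
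\[
u\asymp\rho^{-1}|\ln\rho|^{(1-\alpha)/a}\qquad\text{near }\partial\Omega.
\]
For $\Ds$, condition \eqref{cvw} fails for every $\alpha$. On the other hand, the hypotheses of the existence theorem for very large solutions in \cite[Section 1.4]{A}, including \eqref{old}, hold for all $\alpha>2s$. That statement therefore fails for $2s<\alpha\le1+2s$, and the gap found in \cite{CVW} cannot be closed under the original hypotheses.\hfill$\blacklozenge$
\end{ex}

\begin{ex}[The upper endpoint]
Let $f(t)=t^{p^*}\ln^{-\beta}t$ for large $t$. A very large solution exists if and only if $\beta>1$, and then $u\asymp\rho^{s-1}|\ln\rho|^{(\beta-1)/(p^*-1)}$ near $\partial\Omega$.\hfill$\blacklozenge$
\end{ex}

\section{comments on hypothesis (R)}\label{sec-com}

Theorem \ref{T3} needs some restriction on the oscillation of $f$, and two-sided bounds on $tf'/f$ are not enough.

\begin{prop}
Let $0\le p_0<q$. There is a locally Lipschitz $f$, with $p_0\le tf'/f\le p^*+1$ almost everywhere, for which \eqref{KO} and \eqref{E} both fail and \eqref{P} has infinitely many very large solutions.
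\end{prop}

\begin{proof}
We follow the trajectory with $m(1)=1$ and modify $f$ inductively, starting from $f(t)=t^{p^*}$ and keeping it continuous. Changing $f$ beyond the value $U(r)$, with $r<1$, does not change the trajectory on $[r,\infty)$. At each stage we work beyond all earlier modifications.

At the start of stage $n$ we have $f(t)=t^{p^*}$ for large $t$. Then \eqref{E} fails, so $k(0)=\infty$ by Lemma \ref{Lode}. Choose $r_n<1/n$ so small that
\[
k(r_n)>n,\qquad\int_1^{U(r_n)}f(t)\,t^{-1-p^*}dt>n.
\]
Continue $f$ beyond $U(r_n)$ as a multiple of $t^{p_0}$. Now \eqref{KO} fails, so $m(0)=0$. Choose $r_n'<r_n$ with
\[
m(r_n')<\frac1n,\qquad\int_1^{U(r_n')}f(t)^{-1/q}\,dt>n.
\]
Continue $f$ beyond $U(r_n')$ as a multiple of $t^{p^*+1}$ until it meets $t^{p^*}$, and then as $t^{p^*}$.

The limiting $f$ violates \eqref{KO} and \eqref{E} and satisfies $f(t)\le t^{p^*}$. Its trajectory with $m(1)=1$ has $k(0)=\infty$. By Lemma \ref{Lode}, $U_M$ is a very large profile for every $M\ge1$. Theorem \ref{T1} gives a family of very large solutions which is unbounded as $M\to\infty$.
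\end{proof}

\end{document}
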